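# On finite perfect groups acting on closed 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite perfect groups which admit a faithful, homologically trivial action on a closed 4-manifold. There are seven nontrivial ones, and the simple groups among them are $\mathbb A_5$, $\mathbb A_6$ and ${\rm PSL}(2,7)$. Nothing is assumed about the fundamental group or the orientability of the manifold, and the actions are merely continuous. We then classify all finite groups, solvable or not, which act homologically trivially on closed 4-manifolds with trivial first homology and second Betti number two: they are the finite subgroups of ${\rm SO}(3)\times{\rm SO}(3)$ and of ${\rm U}(2)$. This completes the classification of the groups with a locally linear, homologically trivial action on a closed 4-manifold with trivial first homology.

## 1. Introduction

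In this paper 4-manifolds are topological, closed and connected. The groups acting on them are finite, and the actions are *faithful* and *continuous*. Local linearity is assumed only where this is stated. An action is *homologically trivial* if it induces the identity on integral homology. We write $\mathbb A_5^*={\rm SL}(2,5)$.

Mecchia and Zimmermann [MZ1] proved that a nonabelian simple group with a locally linear, homologically trivial action on a 4-manifold with trivial first homology is $\mathbb A_5$, $\mathbb A_6$ or ${\rm PSL}(2,7)$. For nontrivial first homology, McCooey [Mc2] obtained restrictions on locally linear actions when $M$ is orientable, $H_1(M)$ is torsion-free, $\chi(M)\ne0$ and $b_2(M)\neq 0,2$. Our first result needs neither local linearity nor any hypothesis on the manifold, and it covers all perfect groups.

**Theorem 1.** *A nontrivial finite perfect group admits a homologically trivial action on some closed 4-manifold if and only if it is isomorphic to one of*
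$$\mathbb A_5,\quad \mathbb A_6,\quad {\rm PSL}(2,7),\quad \mathbb A_5^*,\quad \mathbb A_5\times\mathbb A_5,\quad \mathbb A_5^*\times_{\mathbb Z_2}\mathbb A_5^*,\quad (\mathbb Z_2)^4\rtimes\mathbb A_5 .$$
*In particular, the only nonabelian simple groups with such an action are $\mathbb A_5$, $\mathbb A_6$ and ${\rm PSL}(2,7)$.*

The last group consists of the even permutations and even sign changes of the coordinates of $\mathbb R^5$. The group ${\rm PSL}(2,7)$ acts on $\mathbb CP^2$, the group $\mathbb A_5\times\mathbb A_5$ acts on $S^2\times S^2$, and the other five lie in ${\rm SO}(5)$ and act on $S^4$. For an arbitrary group acting homologically trivially, Theorem 1 applies to the last term of the derived series. Rational homology would not suffice: every finite group acts freely on a rational homology 3-sphere $\Sigma$ by [CL], and hence acts on $\Sigma\times S^1$ trivially on rational homology.

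When $H_1(M)=0$ one can ask for all finite groups which act homologically trivially. The known results depend on $b_2(M)$.

**I. The case $b_2(M)\ge3$.** The group is abelian of rank at most two. This is due to McCooey [Mc1] for locally linear actions and to Ye [Y] in general.

**II. The case $b_2(M)=1$.** A group acting locally linearly is a subgroup of ${\rm PGL}(3,\mathbb C)$, by Wilczyński [W] and Hambleton and Lee [HL].

**III. The case $b_2(M)=0$.** A group acting locally linearly is a subgroup of ${\rm SO}(5)$. This was proved by Chen, Kwasik and Schultz [CKS], completing the work in [MZ2], [MZ3].

**IV. The case $b_2(M)=2$.** For locally linear actions, [Mc1] shows that the group is abelian of rank at most two if it has a fixed point or if $M=\mathbb CP^2\#\mathbb CP^2$, and [MZ1] lists candidates for the nonsolvable groups up to index two. Our second result settles this case.

**Theorem 2.** *Let $G$ be a finite group with a homologically trivial action on a closed 4-manifold $M$ with $H_1(M)=0$ and $b_2(M)=2$.*

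*i) If the intersection form is even, $G$ is isomorphic to a subgroup of ${\rm SO}(3)\times{\rm SO}(3)$.*

*ii) If the form is odd and the action is locally linear, $G$ is isomorphic to a subgroup of ${\rm U}(2)$.*

*iii) If the form is odd and the action is arbitrary, $G$ is isomorphic to a subgroup of ${\rm U}(2)$ or of ${\rm O}(2)\times{\rm O}(2)\subset{\rm SO}(3)\times{\rm SO}(3)$.*

Parts i) and ii) are sharp, since ${\rm SO}(3)\times{\rm SO}(3)$ acts on $S^2\times S^2$ and ${\rm U}(2)$ acts on the blow-up $\mathbb CP^2\#\overline{\mathbb CP}{}^2$. In particular $\mathbb A_5^*$, left undecided in the preprint version of [MZ1], occurs for odd forms and not for even ones. We do not know whether the second alternative in iii) is needed. Since ${\rm U}(2)\subset{\rm SO}(5)$, the four cases together give the following.

**Corollary.** *A finite group admits a locally linear, homologically trivial action on some closed 4-manifold with trivial first homology if and only if it is isomorphic to a subgroup of ${\rm SO}(5)$, ${\rm PGL}(3,\mathbb C)$ or ${\rm SO}(3)\times{\rm SO}(3)$.*

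The main step towards Theorem 1 is Lemma 3, which restricts the automorphisms that $G$ can induce on its $p$-subgroups. Localization was used for this purpose in [Mc2], for metacyclic groups. We combine it with the shifted cyclic subgroups of Dade [D] and Carlson [Ca]; compare the evaluation theorems in [AP]. The passage from forbidden subgroups to components and the Fitting subgroup follows the plan of [MZ1] and [MZ2]. We use the classification of the finite simple groups.

## 2. Proof of Theorem 1

Call an action on an oriented 4-manifold *admissible* if it preserves orientation and is trivial on $H^*(M;\mathbb Z_p)$ for every prime $p$. Such an action is trivial on rational homology, so every element has a fixed point if $\chi(M)\ne0$.

Let a perfect group act homologically trivially. By the universal coefficient theorem it acts unipotently on homology and cohomology mod $p$, hence trivially. If $M$ is nonorientable, lift the action to an orientation-preserving action on the orientation cover. The mod $p$ cohomology of the cover is built from $H^*(M;\mathbb Z_p)$ and from the twisted cohomology of $M$, which is $H_{4-*}(M;\mathbb Z_p)$ by duality. So the lifted action is again unipotent, hence trivial.

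It therefore suffices to study admissible actions. *In this section $G$ is any finite group acting admissibly on $M$.*

We use Čech cohomology and the following standard facts about continuous actions (see [Bo], [B1], [B2], and [Y, §2]).

- If $g$ has prime order $p$, the fixed point set $M^g$ is a finite disjoint union of points and closed surfaces, orientable if $p$ is odd. Finite group actions on surfaces are smoothable, and on $S^2$ they are conjugate to linear ones.
- If $P$ is a $p$-group, then $\chi(M^P)\equiv\chi(M)$ mod $p$. If $M$ is a $\mathbb Z_p$-homology sphere, so is $M^P$ (possibly empty).
- *Borel's formula.* Let an elementary abelian $p$-group $V$ fix a point $x$, and let $n(H)$ be the dimension of $M^H$ at $x$. Then $4-n(V)=\sum(n(H)-n(V))$, summed over the subgroups $H$ of index $p$. The same formula holds if $M$ is a $\mathbb Z_p$-homology sphere and $n(H)=\dim M^H$, with $\dim\emptyset=-1$.

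The first lemma replaces the normal representation of a fixed surface. Let $H\subset G$ preserve a closed connected surface $S\subset M$, a point $x\in S$, and the local orientation of $S$ at $x$. Choose an invariant open disc $D\subset S$ around $x$ and an invariant open set $U\subset M$ with $U\cap S=D$. By duality $H^*(U,U-D;\mathbb Z)$ is $\mathbb Z$ in degree two and zero otherwise. So $H^*_H(U,U-D;\mathbb Z)$ is free over $H^*(H;\mathbb Z)$ on a Thom class $\tau$. Its restriction to $x$ is a character
$$\kappa_x\in H^2(H;\mathbb Z)={\rm Hom}(H,S^1).$$

**Lemma 1.** *i) If $g\in H$ has prime order, then $\kappa_x(g)\ne1$ if and only if the component of $M^g$ through $x$ lies in $S$. In particular, the pointwise stabilizer of a surface is cyclic.*

*ii) Let a noncyclic elementary abelian $p$-subgroup $V$ fix a point $x$. Then some $g\neq 1$ in $V$ fixes a surface through $x$. The rank of $V$ is two, or three if $p=2$. The point $x$ is isolated in $M^V$, except that it may lie on a circle of $M^V$ if $V\cong(\mathbb Z_2)^2$.*

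*Proof.* i) If the component does not lie in $S$, then $x$ is joined in $U^g$ to a point of $U-D$. There $\tau$ vanishes, so $\kappa_x(g)=1$. Otherwise shrink $U$ so that $U^g$ is $D$ or $\{x\}$. By the localization theorem the restriction
$$H^n_{\langle g\rangle}(U,U-D)\to H^n_{\langle g\rangle}(U^g)=H^n(\langle g\rangle)$$
is bijective for large $n$. It sends $a\tau$ to $a\kappa_x$, so $\kappa_x(g)\ne1$. Hence $\kappa_x$ is injective on the pointwise stabilizer of $S$.

ii) Borel's formula for a subgroup of rank two gives $g$. By i), the group $V/\langle g\rangle$ acts faithfully on the surface. It fixes $x$, so it acts near $x$ as a subgroup of ${\rm O}(2)$, and the remaining claims follow. ∎

**Lemma 2.** *Let a $p$-group $Z$ act on a finite-dimensional compact metric space $X$, and let $t$ be a homeomorphism of order prime to $p$ commuting with $Z$. If $t$ acts trivially on $H^*(X;\mathbb Z_p)$, then it acts trivially on $H^*(X^Z;\mathbb Z_p)$ and $H^*(X/Z;\mathbb Z_p)$.*

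*Proof.* By induction we may assume $|Z|=p$. The Smith sequences [B1, III.7]
$$\cdots\to H^n(X)\to H^n_\rho(X)\oplus H^n(X^Z)\to H^{n+1}_{\bar\rho}(X)\to H^{n+1}(X)\to\cdots$$
are natural with respect to $t$. Apply the exact functor $W\mapsto W/W^t$ and use descending induction on $n$. It follows that $t$ acts trivially on $H^*(X^Z)$ and on all the special groups. These include $H^*(X/Z,X^Z)$. ∎

A *pair of type $(p,q)$* in a finite group consists of a $p$-subgroup $P$ and an element $t$ of order prime to $p$ normalizing $P$, such that:

- $t$ centralizes the Frattini subgroup $\Phi(P)$;
- $t$ acts irreducibly on $P/\Phi(P)$, as an automorphism of order $q>1$.

Then $P=[P,t]$, and hence $\Phi(P)$ is central in $P$.

**Lemma 3.** *Let $(P,t)$ be a pair of type $(p,q)$ in $G$, with $q\ge3$.*

*i) If $P\cong(\mathbb Z_2)^2$ and $M^P=\emptyset$, then $\dim H^2(M;\mathbb Z_2)=2$.*

*ii) If $(p,q)\ne(2,3)$, then $P$ is elementary abelian and one of the following holds:*

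- *(a) $p$ is odd, $q=3$, $\chi(M)=3$, and $M^P$ consists of three points permuted cyclically by $t$;*
- *(b) $p$ is odd, $q=4$, $\chi(M)\ne0$, and $t$ fixes no point of $M^P$; moreover $\chi(M)=2$ if $|P|=p$;*
- *(c) $p=2$, $q=5$, $M$ is a $\mathbb Z_2$-homology sphere, and $M^P=\emptyset$.*

*Proof.* In this proof the coefficients are the algebraic closure $k$ of $\mathbb Z_p$, and $b_j=\dim H^j(M)$.

*Step 1: a spectral sequence.* Put $V=P/\Phi(P)$, $X=M/\Phi(P)$ and $F=X^V$. Let $Y\subset X$ be a closed set, invariant under $V$ and $t$, such that $t$ acts trivially on $H^*(X,Y)$. Then so does $V=[V,t]$.

Let $J$ be the augmentation ideal of $kV$. Since $t$ acts semisimply and $J/J^2\cong V\otimes k$, there is $u\in J-J^2$ with $tut^{-1}=\omega^{-1}u$, where $\omega\in k$ has multiplicative order $q$. Note that $u^p=0$.

Let $V'$ be a proper subgroup of $V$. Its conjugates under $\langle t\rangle$ have trivial intersection, so the class of $u$ does not lie in $V'\otimes k$. Thus $u$ can be taken as one of the variables in $k[V/V']\cong k[u_1,\dots,u_m]/(u_1^p,\dots,u_m^p)$. Hence $k[V/V']$ is free over $k[u]/(u^p)$.

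Extend the constant sheaf $k$ on $X-Y$ by zero to $X$, and let $\mathcal S$ be its direct image on $X/V$. Form the complex of sheaves $\mathcal K^i=\mathcal S$, $i\in\mathbb Z$, whose differential is $u$ for even $i$ and $u^{p-1}$ for odd $i$. Put
$$\xi=\omega^p,\qquad \lambda_{2i}=\xi^i,\qquad \lambda_{2i+1}=\omega\xi^i .$$
Let $t$ act on $\mathcal K^i$ by $\lambda_i$ times its natural action. Then $t$ commutes with the differential.

Write $[\lambda]$ for the one-dimensional $\langle t\rangle$-module with eigenvalue $\lambda$, and let $\mathcal H^*$ be the hypercohomology of $\mathcal K$. Since $X/V$ has dimension four, there is a convergent spectral sequence of $\langle t\rangle$-modules
$$E_1^{i,j}=E_2^{i,j}=[\lambda_i]\otimes H^j(X,Y)\ \Longrightarrow\ \mathcal H^{i+j},\qquad 0\le j\le4. \tag{1}$$
Outside $F$ the stalks of $\mathcal S$ are free over $k[u]/(u^p)$, so $\mathcal K$ is exact there. On $F$ its differential is zero. Therefore
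$$\mathcal H^n\cong\bigoplus_j\,[\lambda_{n-j}]\otimes H^j(F,F\cap Y). \tag{2}$$

*Step 2: the differentials.* A differential $d_r$ starting in column $i$ vanishes unless $\lambda_{i+r}=\lambda_i$.

If $p=2$, then $\lambda_i=\omega^i$, so $d_r=0$ unless $q$ divides $r$. In the situation of i), with $Y=\emptyset$, only $d_3$ can be nonzero, and $\mathcal H^*=0$. So $0\to H^4(M)\to H^2(M)\to H^0(M)\to0$ is exact, which proves i). From now on $(p,q)\ne(2,3)$.

Let $p$ be odd. Since $\xi$ has order $q\geq 3$, we have $d_2=d_4=0$. Define a chain map $v$ of degree one by the identity on $\mathcal K^{2i}$ and $u^{p-2}$ on $\mathcal K^{2i+1}$. It multiplies eigenvalues of $t$ by $\omega$. On $E_2$ it maps each even column isomorphically onto the next column, and it is zero on odd columns.

As $d_3$ commutes with $v$ up to sign, $d_3$ vanishes on odd columns. On even columns it vanishes unless $\omega\xi=1$. This equation forces $|V|>p$, because $\xi=\omega$ when $|V|=p$.

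If $d_3=0$, the same argument with $v$ shows that $d_5$ vanishes on odd columns. If $\omega\xi=1$, then $\lambda_{i+5}/\lambda_i=\omega^{-4}$ for odd $i$. So $d_5$ vanishes on odd columns unless $\omega\xi=1$ and $q=4$.

Consequently the even columns of row 1 and the odd columns of row 3 survive to $E_\infty$. So do the even columns of the lowest nonzero row, unless this is row 0, $\omega\xi=1$ and $q=4$. Together with (2) and the case $p=2$, this gives:

(3) *If $F\subset Y$ and $H^*(X,Y)\ne0$, then $H^0(X,Y)\ne0$ and $H^1(X,Y)=H^3(X,Y)=0$. Moreover, either $p$ is odd, $q=4$ and $|V|>p$, or $p=2$, $q=5$ and $H^2(X,Y)=0$.*

*Step 3: $P$ is elementary abelian.* Suppose that $Z=\Phi(P)$ is nontrivial. If $x\in M$ represents a point of $F$, then $P_xZ=P$, so $P$ fixes $x$.

If $Z$ acts freely, take $Y=\emptyset$. Lemma 2 shows that this choice is allowed. Then $F=\emptyset$, while $H^1(X)\ne0$ because $\pi_1X$ maps onto $Z$. This contradicts (3).

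Otherwise choose $z\in Z$ of order $p$ with $M^z\ne\emptyset$, and take $Y=M^z/Z$, which is again allowed by Lemma 2. Then $F\subset Y$ and $H^0(X,Y)=0$. On the other hand $H^4(X,Y)\ne0$: the singular set of $Z$ has dimension at most two, and the quotient of its complement is an oriented 4-manifold. This also contradicts (3).

*Step 4: the fixed point set.* Now $P=V$ and $X=M$, and we take $Y=\emptyset$. If $F=\emptyset$, then (3) gives (b) or (c). Suppose that $F$ contains a point $x$.

If $p=2$, then $V$ has rank at least three. By Lemma 1 it has rank three, so $q=7$, and $F$ is finite. The spectral sequence collapses, and $H^0(F)=\sum_j b_j[\omega^{-j}]$. This module contains $[\omega^{-4}]$ but not $[\omega^{-5}]$, which is impossible for a permutation module.

Let $p$ be odd. Compare (1) with the spectral sequence of the point $x$, and with the spectral sequence with supports in $x$. These have only row 0 and only row 4, respectively. It follows that no nonzero differential enters row 0 or leaves row 4. There remains $d_3$ from the even columns of row 3 to row 1; let $s$ be its rank.

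Suppose that $s>0$. Then $\xi=\omega^{-1}$ and $|V|>p$, so $F$ is finite by Lemma 1. Computing $\mathcal H^0$ and $\mathcal H^1$ from (1) and (2) gives
$$\begin{aligned}H^0(F)&=[1]+b_2[\omega]+(1+b_1-s)[\omega^2]+b_1[\omega^3]\\ &=(1+b_1-s)[1]+b_2[\omega]+[\omega^2]+b_1[\omega^{-1}].\end{aligned}$$
For $q=3$ the multiplicities of $[1]$ give $s=0$. For $q\ge5$ the multiplicities of $[\omega^3]$ give $b_1=0$, hence $s=0$. So $q=4$. The first expression now shows that $t$ is transitive on $F$ and that $|F|$ is 2 or 4. Since $\chi(M)\equiv|F|$ mod $p$, we obtain (b).

Suppose that $s=0$, so that (1) collapses. By (2), $v^2=0$ on $\mathcal H^*$. Lifting a basis of eigenvectors from the even columns, we see that $\mathcal H^*/v\mathcal H^*$ is isomorphic to the sum of the even columns. In degrees 0 and 1 this says
$$H^0(F)+[\xi^{-1}]\otimes H^2(F)=[1]+b_2[\xi^{-1}]+[\xi^{-2}],\qquad H^1(F)=b_1[1]+b_1[\xi^{-1}].$$
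The module $H^1(F)$ is the reduction of an integral representation, so $[\xi]$ and $[\xi^{-1}]$ have the same multiplicity in it. Hence $b_1=0$.

By the first equation $[1]$ occurs only once in $H^0(F)$. So $t$ permutes the $n$ components of $F$ transitively, and neither $H^0(F)$ nor $H^2(F)$ has a repeated eigenvalue.

If the components are surfaces, then $2n=b_2+2\le4$. In this case $\xi^{-1}$ is an eigenvalue on $H^2(F)$ if $n=1$, and on $H^0(F)$ if $n=2$. Either way $\xi=\pm1$, a contradiction. So $F$ consists of $b_2+2$ points, and $b_2\le1$. If $b_2=1$, then $q=3$ and (a) holds. If $b_2=0$, then $\xi^2=-1$ and (b) holds. ∎

**Lemma 4.** *Let $K$ be a nontrivial perfect subgroup of $G$.*

*i) Let $g$ have prime order and commute with $K$. Each component of $M^g$ is either a point fixed by $K$, or an invariant surface containing no fixed point of $K$. In the second case $K\cong\mathbb A_5$ or $\mathbb A_5^*$.*

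*ii) If $V\cong(\mathbb Z_2)^2$ commutes with $K$, then $M^V=\emptyset$.*

*Proof.* i) Let $p$ be the order of $g$. The elements of $K$ of order prime to $p$ generate $K$. By Lemma 2 they act trivially on the mod $p$ cohomology of $M^g$, hence on its rational cohomology. So $K$ preserves each component.

Let $S$ be a surface component. The kernel of the action of $K$ on $S$ is cyclic by Lemma 1, so $K$ induces a nontrivial perfect group on $S$. A nontrivial element of odd order in that group has a finite fixed point set and Lefschetz number $\chi(S)$, so $\chi(S)\ge0$. Finite groups acting on the torus or the Klein bottle are solvable. Thus $S$ is $S^2$ or $\mathbb RP^2$, and $K$ induces $\mathbb A_5$, without fixed points. The cyclic kernel is central since $K$ is perfect, so $K\cong\mathbb A_5$ or $\mathbb A_5^*$.

ii) The components of $M^V$ are points and circles. By Lemma 2 they are invariant under $K$, so $K$ fixes them pointwise. By Lemma 1 any point of $M^V$ lies on a surface fixed by an involution of $V$. This contradicts i). ∎

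A group is *quasisimple* if it is perfect and its central quotient is simple.

**Lemma 5.** *Let $K$ be a quasisimple subgroup of $G$. Either $K\cong\mathbb A_5$ or $\mathbb A_5^*$, or else $K\cong\mathbb A_6$ or ${\rm PSL}(2,7)$ and the centralizer of $K$ in $G$ is trivial.*

*Proof.* A pair $(\bar P,\bar t)$ in $K/Z(K)$ lifts to a pair of the same type in $K$. Indeed, let $t$ be a lift of $\bar t$ of order prime to $p$, and let $P_1$ be the Sylow $p$-subgroup of the nilpotent preimage of $\bar P$. Then $P=[P_1,t]$ maps onto $\bar P$, and $(P,t)$ is such a pair. So Lemma 3 can be applied to pairs in $K/Z(K)$.

Call a simple group *excluded* if no quasisimple group with this central quotient acts admissibly on a 4-manifold. A simple group is excluded as soon as it has a quasisimple subgroup with excluded central quotient. We go through the classification, taking the subgroups from [C] and [Wi]. Here $s$ denotes a power of $p$.

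- $\mathbb A_7$ has pairs of types $(7,3)$ and $(5,4)$ with $|P|=p$. They give $\chi(M)=3$ and $\chi(M)=2$. This excludes $\mathbb A_n$ for $n\ge7$.
- Each sporadic group contains a Frobenius group $\mathbb Z_p\rtimes\mathbb Z_q$ with $q\ge5$. For ${\rm J}_2$, ${\rm J}_3$, He, Ru, Th take $(p,q)=(7,6)$, $(19,9)$, $(17,8)$, $(29,14)$, $(31,15)$, respectively. For all the others take $(11,5)$.
- A Borel subgroup of ${\rm PSL}(2,s)$ gives a pair of type $(p,(s-1)/\gcd(2,s-1))$. This leaves $s=4,5,7,9$, that is, $\mathbb A_5$, ${\rm PSL}(2,7)$ and $\mathbb A_6$.
- In ${\rm Sz}(s)$, $s\ge8$, the center of a Sylow 2-subgroup gives a pair of type $(2,s-1)$.
- In ${\rm PSL}(3,s)$, $s\ge3$, a Singer cycle of ${\rm GL}(2,s)$ acts on the radical $\mathbb F_s^2$ of a maximal parabolic subgroup. This gives a pair of type $(p,(s^2-1)/\gcd(3,s-1))$, and leaves only $s=4$, with $\chi(M)=2$. But ${\rm PSL}(3,4)$ also has a pair of type $(7,3)$.
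- ${\rm PSU}(3,s)$, $s\geq 3$, contains ${\rm SL}(2,s)$, which leaves $s=3,4,5,7,9$. The group ${\rm PSU}(3,5)$ contains $\mathbb A_7$. In the other four cases a nonabelian Sylow $p$-subgroup and a diagonal element of order $s+1$ form a pair of type $(p,s+1)$, contrary to Lemma 3.
- ${\rm PSp}(4,3)\cong{\rm PSU}(4,2)$ contains $3^{1+2}\rtimes{\rm SL}(2,3)$, and so has a pair of type $(3,4)$ with $P$ nonabelian. For $s\ge4$ the group ${\rm PSp}(4,s)$ contains ${\rm PSL}(2,s^2)$.
- For $n\ge4$ the group ${\rm PSU}(n,s)$ contains ${\rm SU}(3,s)$, and it contains ${\rm SU}(4,2)$ if $s=2$.
- We have ${}^2{\rm G}_2(s)\supset{\rm PSL}(2,s)$ with $s\ge27$, ${}^2{\rm F}_4(s)'\supset{\rm PSL}(3,3)$, and ${}^3{\rm D}_4(s)\supset{\rm G}_2(s)\supset{\rm SL}(3,s)$. Also ${\rm G}_2(2)'\cong{\rm PSU}(3,3)$.
- Every remaining group of Lie type contains ${\rm SL}(3,s)$ or ${\rm PSL}(3,s)$, and contains ${\rm PSL}(4,2)\cong\mathbb A_8$ if $s=2$.

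Thus $K/Z(K)$ is $\mathbb A_5$, $\mathbb A_6$ or ${\rm PSL}(2,7)$. The last two groups have pairs of types $(3,4)$ and $(7,3)$, respectively. In these cases Lemma 3 shows that $\chi(M)\ne0$ and that $K$ has no fixed point. An element of prime order commuting with $K$ would then have a fixed point, contrary to Lemma 4 i). ∎

**Lemma 6.** *A subgroup of $G$ which is a central product of at least two quasisimple groups is isomorphic to $\mathbb A_5\times\mathbb A_5$ or $\mathbb A_5^*\times_{\mathbb Z_2}\mathbb A_5^*$.*

*Proof.* By Lemma 5 each factor is $\mathbb A_5$ or $\mathbb A_5^*$. Lemma 4 ii) and Lemma 3 i), applied to $\mathbb A_4\subset\mathbb A_5$, give:

(4) *If $\mathbb A_5\times\mathbb A_5$ or $\mathbb A_5\times\mathbb A_5^*$ acts admissibly on a 4-manifold $N$, then it has no fixed point, and $\dim H^2(N;\mathbb Z_2)=2$. If moreover $\chi(N)=0$, then $\dim H^1(N;\mathbb Z_2)=2$.*

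We exclude two groups simultaneously.

- For $\mathbb A_5\times\mathbb A_5^*$, let $L$ be the whole group, $K$ the second factor and $Z$ the center.
- For $\mathbb A_5\times\mathbb A_5\times\mathbb A_5$, let $L$ be the product of the first two factors, $K$ the third factor and $Z\cong(\mathbb Z_2)^2$ a subgroup of $K$.

In both cases $L$ commutes with $Z$. By (4) and Lemma 4 i), $Z$ acts freely, so $\chi(M)=\chi(M/Z)=0$. The group $L/(L\cap Z)\cong\mathbb A_5\times\mathbb A_5$ acts admissibly on $M/Z$, by Lemma 2 at the prime 2 and by transfer at odd primes.

Consider the exact sequence, with coefficients $\mathbb Z_2$,
$$0\to H^1(Z)\to H^1(M/Z)\to H^1(M)\to H^2(Z).$$
By (4) the two middle terms have dimension two. By naturality the last map factors through $H^2(K;\mathbb Z_2)$, which is $0$ for $\mathbb A_5^*$ and $\mathbb Z_2$ for $\mathbb A_5$. In both cases this gives $\dim H^1(M/Z)\ge3$, a contradiction.

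Next consider $\mathbb A_5^*\times\mathbb A_5^*$, and let $z$ be the central involution of the first factor. A fixed point of $z$ would be fixed by the whole group, by Lemma 4 i). This contradicts Lemma 4 ii) applied to the center. So $z$ acts freely, and $\mathbb A_5\times\mathbb A_5^*$ acts admissibly on $M/\langle z\rangle$, which was just excluded.

The only remaining possibility with three or more factors is that all are $\mathbb A_5^*$, with a common center. Then the first two factors contain a diagonal $\mathbb A_5$ commuting with the third. This gives $\mathbb A_5\times\mathbb A_5^*$ again. ∎

**Lemma 7.** *If $G$ is perfect, then either its Fitting subgroup is central or $G\cong(\mathbb Z_2)^4\rtimes\mathbb A_5$.*

*Proof.* Suppose that the largest normal $p$-subgroup $O$ is not central. By Burnside's $p^aq^b$-theorem, the order of the perfect group $G/C_G(O)$ has a prime divisor $q$ with $q\notin\{2,p\}$ if $p$ is odd, and $q\notin\{2,3\}$ if $p=2$. Let $t$ be a $q$-element inducing an automorphism of order $q$ on $O$. Let $P\subset O$ be minimal among the $t$-invariant subgroups not centralized by $t$. Then $(P,t)$ is a pair of type $(p,q)$.

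If $p$ is odd, Lemma 3 (a) holds, and $p\ge5$. Since $M^O\subset M^P$ and $\chi(M^O)\equiv3$ mod $p$, the set $M^O$ consists of the three points of $M^P$. So $G$ acts nontrivially on three points, which is impossible for a perfect group.

Hence $p=2$ and Lemma 3 (c) holds, with $P\cong(\mathbb Z_2)^4$. Borel's formula reads $5=\sum(n(H)+1)$, and $t$ permutes the subgroups $H$ of index two in orbits of length five. So exactly five of them, $H_1,\dots,H_5$, have fixed points. They form one orbit, and each fixes exactly two points.

The five corresponding characters of $P$ generate the character group and have trivial product, since $t$ acts irreducibly. Thus the action on the ten points gives a homomorphism $N_G(P)\to\mathbb Z_2\wr\mathbb S_5$ which identifies $P$ with the group of even sign changes.

This homomorphism is injective. Suppose that $c$ is an element of prime order in the kernel. It normalizes each $H_i$, so it centralizes $P$. Let $g\in P$ change exactly two signs. The homology sphere $M^g$ contains six of the ten points, so it is a 2-sphere. By Lemma 1 the group $P/\langle g\rangle$ acts faithfully on it, as the diagonal subgroup of ${\rm O}(3)$, and the six points are the ends of the coordinate axes. So $c$ fixes $M^g$ pointwise. Varying $g$, we find distinct intersecting spheres in the manifold $M^c$, a contradiction.

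The 2-group $N_O(P)$ is normalized by $t$, so its image in $\mathbb S_5$ is trivial. It cannot be all of $(\mathbb Z_2)^5$, since then $(\mathbb Z_2)^4$ would fix a point, contrary to Lemma 1. So $N_O(P)=P$, and hence $O=P$. Now $G$ is a perfect subgroup of $\mathbb Z_2\wr\mathbb S_5$ containing $P$, so $G\cong(\mathbb Z_2)^4\rtimes\mathbb A_5$. ∎

*Proof of Theorem 1.* The seven groups were realized in the introduction. Conversely, let $G$ be nontrivial and perfect. By Lemma 7 we may assume that its Fitting subgroup is central.

Let $E(G)$ be the product of the components of $G$. The generalized Fitting subgroup contains its centralizer [Su, §6.6], so the centralizer of $E(G)$ is $Z(G)$. In particular $E(G)\neq 1$. By Lemmas 5 and 6, $E(G)$ is one of the first six groups of the list. Each of these has a solvable outer automorphism group, so $G=E(G)Z(G)$. Since $G$ is perfect, $G=E(G)$. ∎

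## 3. Proof of Theorem 2

Now $H_1(M)=0$, $b_2(M)=2$, and $G$ acts homologically trivially. The action is admissible and $\chi(M)=4$. By a *singular sphere* we mean a 2-sphere which is a component of $M^g$ for an element $g$ of prime order.

Let $T=H_2(M)\otimes S^1$. Let $Q\to M$ be the principal $T$-bundle for which each character $c\in H^2(M)$ of $T$ gives the line bundle with Chern class $c$. The lifts to $Q$ of the elements of $G$ form an extension of $G$ by the group $C(M,T)$ of continuous maps. Since $H^1(M)=0$, the quotient $C(M,T)/T$ is a real vector space. So the extension reduces to a central extension
$$1\to T\to\tilde G\to G\to1$$
acting on $Q$.

For commuting $h,g\in G$, let $\beta(h,g)\in T$ be the commutator of their lifts to $\tilde G$. The pairing $\beta$ is bimultiplicative, alternating and invariant under conjugation.

If the intersection form is odd, we can and do choose $\tilde G=G\times T$, so that $\beta$ is trivial. To see this, take an orthogonal basis $a,b$ of $H^2(M)$. In the integral Borel spectral sequence of $G$ we have, as in [E2],
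$$0=d_3(ab)=d_3(a)\otimes b+d_3(b)\otimes a,$$
so $d_3(a)=d_3(b)=0$. Hence $a$ and $b$ come from $H^2_G(M;\mathbb Z)$. By the equivariant exponential sequence, this group classifies $G$-line bundles.

For $x\in M^g$ let $g_x\in\tilde G$ be the lift of $g$ which is the identity on the fibre over $x$. It depends only on the component of $x$, and
$$g_{hx}=\beta(h,g)\,g_x\quad\text{if $h$ commutes with $g$}. \tag{5}$$
If $g$ rotates an invariant 2-sphere $S$ by $\theta\in S^1$, with poles $x$ and $y$, then
$$g_xg_y^{-1}=\pm[S]\otimes\theta. \tag{6}$$

The first two assertions of the next lemma are due to Edmonds [E1].

**Lemma 8.** *Let $g$ have prime order $p$.*

*i) $M^g$ consists of four points, of two points and a sphere, or of two spheres. Each of these spheres is nonzero in $H_2(M;\mathbb Z_p)$. We have $g_x=g_y$ only if $x$ and $y$ lie in the same component.*

*ii) The stabilizer in $C_G(g)$ of any component is the kernel of $\beta(\cdot,g)$. In particular, $h$ preserves every component if $g\in\langle h\rangle$. The group $\beta(C_G(g),g)$ is elementary abelian of order at most four, and it is trivial unless $p=2$ and the form is even.*

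*Proof.* i) Let $C=\langle g\rangle$. The integral Borel spectral sequence of $C$ lies in even degrees and collapses. So $H_C^*(M)$ is generated as an $H^*(C)$-algebra by any lifts of a basis of $H^2(M)$. Restriction to $M^g$ is bijective in large degrees. Odd degrees give $H^1(M^g;\mathbb Z_p)=0$, and even degrees give total Betti number four.

The lift $g_x$ makes $Q$ a $C$-bundle, and its equivariant Chern classes are generators which vanish at $x$. If $g_y=g_x$, they vanish at $y$ too. Then all classes have the same restriction to $x$ and to $y$, so these points lie in one component. If $x$ lies on a sphere $S$ with $[S]\equiv0$ mod $p$, the generators restrict to elements of $pH^2(S)$. Then restriction to $S$ is not surjective in large even degrees, a contradiction.

ii) The first claim follows from i) and (5). All orbits on the set of components then have length $|\beta(C_G(g),g)|$. This number divides $\chi(M^g)=4$, and $\beta(h,g)^p=1$. ∎

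**Lemma 9.** *Let $S$ be a singular sphere, a component of $M^g$ with $g$ of prime order $p$, and let $H$ be its stabilizer in $G$.*

*i) $H$ acts on $S$ by rotations, with a cyclic central kernel $K_S$. It embeds in ${\rm SO}(3)\times S^1$ if $S\cdot S$ is even, and in ${\rm U}(2)$ if $S\cdot S$ is odd. The stabilizer in $H$ of a point of $S$ is abelian of rank at most two.*

*ii) Let $h$ have prime order $\ell$ and commute with $g$, and let $R\ne S$ be a sphere of $M^h$ meeting $S$. Then $S\cap R$ has one or two points. In the first case $S\cdot R\ne0$, and $S\cdot R=\pm1$ if the action is locally linear. In the second case $p\ne\ell$, and no element preserving $S$ and $R$ exchanges the two points.*

*iii) If an abelian subgroup of $H$ induces $(\mathbb Z_2)^2$ on $S$, then $\beta$ is nontrivial on it.*

*Proof.* i) Since $[S]\ne0$, the group $H$ preserves the orientation of $S$. The Thom class of $S$ defines an $H$-line bundle $L$ on $M$ with Chern class dual to $[S]$. An element of $H$ acts on the fibre over a fixed point $x$ by $\kappa_x$ if $x\in S$, and trivially otherwise. By Lemma 1, $K_S$ acts faithfully on $L|_S$ by scalars.

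Identify $S$ with the round sphere and choose an invariant connection of constant curvature on $L|_S$. This embeds $H$ in the group of automorphisms of $L|_S$ which preserve the connection and cover rotations. For $n=|S\cdot S|>0$ that group is ${\rm U}(2)/\mathbb Z_n$. It is isomorphic to ${\rm U}(2)$ for odd $n$, and to ${\rm SO}(3)\times S^1$ for even $n$, including $n=0$. The stabilizer of a point is a 2-torus.

ii) The element $h$ preserves $S$ and rotates it nontrivially, and likewise $g$ rotates $R$. So $S\cap R$ has one or two points.

If there is only one, $g$ acts nontrivially on $L$ at one pole of $R$ and trivially at the other. So $L|_R$ has nonzero degree. In the locally linear case $S$ and $R$ are complementary planes near their common point.

If there are two points $x,y$, then $g_x=g_y$, so $[R]\equiv0$ mod $p$ by (6). By Lemma 8, $p\ne\ell$. An element preserving both spheres centralizes $g$ and $h$ by i). If it exchanges $x$ and $y$, it also inverts the rotations $g|_R$ and $h|_S$. This forces $p=\ell=2$, a contradiction.

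iii) Let $a,b$ be 2-elements of the subgroup inducing distinct half-turns. Then $b$ exchanges the poles $x,y$ of $a$. Suppose that $\beta(b,a)=1$. By (5), $a_x=a_y$, and by (6), $[S]\equiv0$ mod 2. By Lemma 8, $K_S$ has odd order. So $a$ is an involution, and $x,y$ lie on one sphere $R$ of $M^a$. The element $b$ preserves $R$ and $S$ and exchanges $x$ and $y$, contrary to ii). ∎

For locally linear actions, the square in the next lemma was found by McCooey [Mc3]; see also [Y].

**Lemma 10.** *Let $V$ be a nontrivial elementary abelian $p$-subgroup of $G$.*

*i) $V$ has a fixed point if and only if $\beta$ is trivial on $V$. In this case its rank is at most two.*

*ii) If $V$ has rank two and a fixed point, then the singular spheres of its elements form a square with vertex set $M^V$. The normalizer of $V$ preserves each pair of opposite sides, and the square of each of its elements centralizes $V$.*

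*iii) $V$ has rank at most five. If its rank is at least three, then the groups $\beta(V,g)$, for $1\ne g\in V$, are not all equal.*

*Proof.* i) A fixed point gives commuting lifts. If $\beta$ is trivial, $V$ preserves every component of each $M^g$, and by Lemma 9 iii) it has a fixed point on each of them. If $V$ is noncyclic, a fixed point lies on an invariant singular sphere by Lemma 1, and Lemma 9 i) bounds the rank.

ii) $V$ acts on each sphere of $M^g$ as a nontrivial cyclic rotation group, so $M^V$ consists of four points. Each sphere contains two of them. By Borel's formula each point lies on exactly two spheres. Distinct spheres meet only in $M^V$, and by Lemma 9 ii) in at most one point. So they form a square.

Opposite sides are disjoint, and adjacent sides have nonzero intersection number. Hence adjacent sides are not homologous up to sign, and no element maps a side to an adjacent one. If $n$ normalizes $V$, then $n^2$ preserves every side $S$. So $n^2$ centralizes the groups $K_S\cap V$, which generate $V$.

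iii) The stabilizer in $V$ of a component of $M^g$ has index at most four. It has rank at most three, by i) and Lemma 9 i). This gives the bound.

Suppose that the rank is at least three and that $\beta(V,g)=W$ for all $g\ne1$. By i), $W\ne1$, so $p=2$. A nontrivial character of $W$ turns $\beta$ into a nondegenerate alternating form, so the rank is at least four.

If $|W|=4$, every $M^g$ consists of four points. Their stabilizers have rank at least two, so some involution fixes a sphere by Lemma 1, a contradiction.

If $|W|=2$, the stabilizer of a component has rank at least three, so by i) no involution has an isolated fixed point. But $V$ has a subgroup of rank two on which $\beta$ is trivial. At a vertex of its square, one of its three involutions has an isolated fixed point. This is again a contradiction. ∎

**Lemma 11.** *Let $N$ be a normal subgroup of $G$ isomorphic to $\mathbb A_4$, $\mathbb S_4$ or $\mathbb A_5$, or to $(\mathbb Z_2)^2$ with $\beta$ nontrivial on $N$. Then the form is even, and there is a homomorphism $G\to{\rm SO}(3)$ which is injective on $N$.*

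*Proof.* By Lemma 10 i) and ii), $\beta$ is nontrivial on the four-group of any subgroup $\mathbb A_4$, since an element of order three is a square. So the form is even in all cases.

For $\mathbb A_4$ and $\mathbb S_4$, use conjugation $G\to{\rm Aut}(N)\cong\mathbb S_4$. For $\mathbb A_5$, the image of $G$ in ${\rm Aut}(N)\cong\mathbb S_5$ is $\mathbb A_5$. Otherwise there is a pair of type $(5,4)$ with $|P|=5$, and $\chi(M)=2$ by Lemma 3.

For $(\mathbb Z_2)^2$, choose a character $c$ of $T$ which is nontrivial on $\beta(N,N)$. The preimage of $N$ in $\tilde G/\ker c$ is $Q_8\times_{\mathbb Z_2}S^1$, in which the quaternion group $Q_8$ is characteristic. Conjugation gives $G\to{\rm Aut}(Q_8)\cong\mathbb S_4$, mapping $N$ onto the inner automorphisms. ∎

*Proof of Theorem 2.* Cyclic and dihedral groups lie in both ${\rm SO}(3)$ and ${\rm U}(2)$, so they satisfy the theorem. We distinguish four cases, and in each case we assume that the earlier ones do not hold.

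*Case 1: $G$ preserves a singular sphere $S$.*

Lemma 9 i) gives the result unless the form is odd and $S\cdot S$ is even. In that situation $G\subset\bar G\times S^1$, where $\bar G$ is the rotation group induced on $S$. The preimage in $G$ of an abelian subgroup of $\bar G$ is abelian, and $\beta$ is trivial. By Lemma 9 iii), $\bar G$ contains no $(\mathbb Z_2)^2$. So $\bar G$ is cyclic, or dihedral of twice odd order. Such a group lifts to ${\rm U}(2)$, and its preimage there is $\bar G\times S^1$.

*Case 2: $G$ preserves a pair $\{S,S'\}$ of disjoint singular spheres.*

We call this an *invariant pair*. Its members are exchanged by $G$, so $[S']=\pm[S]$ and $S\cdot S=0$. Since Case 1 does not hold, every singular sphere of a normal subgroup of prime order belongs to an invariant pair. So does every side of the square of a normal subgroup as in Lemma 10 ii).

Let $G_1$ be the stabilizer of $S$, and orient $S'$ so that $[S']=[S]$. The difference of the two Thom classes in $H^2_{G_1}(M)$ vanishes in $H^2(M)$, so it is a character $\kappa$ of $G_1$. We have $\kappa(h)=\kappa_x(h)$ if $h$ fixes $x\in S$, and $\kappa(h)=1$ if $h$ fixes a point outside $S\cup S'$.

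Every $s\notin G_1$ has a fixed point, necessarily outside $S\cup S'$, so $\kappa(s^2)=1$. Applying this to $s$ and $sh$ gives $\kappa(shs^{-1})=\kappa(h)^{-1}$. So $\kappa$ extends to a homomorphism
$$\sigma:G\to{\rm O}(2)\subset{\rm SO}(3)$$
with the same kernel $N$. By Lemma 1, $N$ acts faithfully on $S$.

If $N=1$, then $G$ is dihedral. If $N$ is $(\mathbb Z_2)^2$, $\mathbb A_4$, $\mathbb S_4$ or $\mathbb A_5$, then Lemma 9 iii) and Lemma 11 show that the form is even. They also give a second homomorphism which, together with $\sigma$, embeds $G$ in ${\rm SO}(3)\times{\rm SO}(3)$.

Otherwise $N$ has a characteristic subgroup $\langle h\rangle$ of prime order. Let $x\in S$ be a pole of $h$. Since $\kappa_x(h)=1$, Lemma 1 shows that $x$ lies on a sphere $R\neq S$ of $M^h$, which belongs to an invariant pair. The stabilizer $G_0$ of $x$ preserves $S$, so it is abelian of rank at most two. The group $G$ permutes the four poles of $h$ on $S\cup S'$, so $G_0$ has index two or four.

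*Suppose that the index is two.* Let $s\notin G_0$. If $s^2\ne1$, an element $k\in\langle s^2\rangle$ of prime order is central in $G$. The component of $M^k$ through $x$ is preserved by $G_0$, and by $s$ according to Lemma 8 ii). It contains $x\ne sx$, so it is an invariant singular sphere, which is excluded. Thus every $s\notin G_0$ is an involution and inverts $G_0$, and $G$ embeds in ${\rm O}(2)\times{\rm O}(2)$.

If $G_0$ is cyclic, $G$ is dihedral. If not, $G_0$ contains a subgroup $(\mathbb Z_p)^2$ normal in $G$. The sides of its square have self-intersection zero. In the locally linear case adjacent sides have intersection number $\pm1$, so the form is even.

*Suppose that the index is four.* We claim that two distinct singular spheres through $x$, each belonging to an invariant pair, meet only in $x$. Each of them contains exactly two points of the orbit $Gx$, and $G_0$ preserves the sphere and fixes both points. The pointwise stabilizers of the spheres lie in the abelian group $G_0$. So Lemma 9 ii) applies, and a second common point would lie in $Gx$. An element carrying $x$ to that point would preserve both spheres and exchange the two points. This is impossible, and the claim follows.

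In particular $S\cdot R\ne0$. In the locally linear case $S\cdot R=\pm1$, and the form is even. Let $\sigma'$ be the homomorphism defined by the pair containing $R$.

The normal subgroup $\ker\sigma\cap\ker\sigma'$ preserves $S$ and $R$, so it fixes $x$. It acts faithfully on both spheres, so it is cyclic. If it were nontrivial, a subgroup of prime order would give, as $h$ did, a third singular sphere through $x$ belonging to an invariant pair. We would have three isotropic classes with pairwise nonzero intersection numbers. This is impossible in a nondegenerate form of rank two. So $(\sigma,\sigma')$ embeds $G$ in ${\rm O}(2)\times{\rm O}(2)$.

*Case 3: $G$ has an abelian minimal normal subgroup on which $\beta$ is trivial.*

By Lemma 10, and since Cases 1 and 2 do not hold, this subgroup is generated by an element $g$ of prime order $p$ with four isolated fixed points. Let $G_0$ be the kernel of the action of $G$ on these points.

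For $x,y\in M^g$ the map $k\mapsto k_xk_y^{-1}$ is a homomorphism $G_0\to T$. The common kernel of these homomorphisms does not contain $g$, by Lemma 8, so it commutes with $g$. An element of prime order in this kernel would fix a sphere through all four points. Then $g$ would preserve this sphere and fix it pointwise, a contradiction. So $G_0$ is abelian.

A noncyclic $G_0$ would give a square, and hence Case 1 or 2. So $G_0$ is cyclic. Its subgroups of prime order are normal in $G$, so each of them fixes exactly the four points.

If $p=2$, then $G/G_0$ is elementary abelian of order at most four by Lemma 8 ii), and it is trivial if the form is odd. If $p$ is odd, then $G_0=C_G(g)$ by Lemma 8 ii), and it has index at most two by Lemma 3. In both cases $s^2\in G_0$ for every $s\in G$.

If $s^2\ne1$, then $s$ fixes the four points, by Lemma 8 ii) applied to an element of prime order in $\langle s^2\rangle$. So every element outside $G_0$ is an involution. Hence $G$ is cyclic or dihedral, or else the form is even and $G\cong(\mathbb Z_2)^3\subset{\rm SO}(3)\times{\rm SO}(3)$.

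*Case 4: the remaining case.*

We may assume $G\ne1$. Let $N$ be a minimal normal subgroup. We show that Lemma 11 applies to it.

Suppose that $N$ is abelian. Then $\beta$ is nontrivial on $N$, so $N$ is a 2-group. For each character $c$ of $T$, the radical of $c\circ\beta$ on $N$ is normal in $G$, so it is $1$ or $N$. Hence $\beta(N,g)$ does not depend on $g\ne1$. By Lemma 10 iii), $N\cong(\mathbb Z_2)^2$.

Suppose that $N$ is nonabelian. By Theorem 1 it is $\mathbb A_5$, $\mathbb A_6$, ${\rm PSL}(2,7)$ or $\mathbb A_5\times\mathbb A_5$. The group ${\rm PSL}(2,7)$ would force $\chi(M)=3$. In $\mathbb A_6$ the square of an element of order four inverts a subgroup $(\mathbb Z_3)^2$, on which $\beta$ is trivial. This contradicts Lemma 10 ii).

If $N\cong\mathbb A_5\times\mathbb A_5$, choose four-groups $V,V'$ in the two factors. They are conjugate in $G$, so $\beta(V,V)=\beta(V',V')$. Also $\beta(V,V')=1$, because the factors are perfect. So $\beta(VV',g)$ is the same for all $g\ne1$ in $VV'$, contrary to Lemma 10 iii). Thus $N\cong\mathbb A_5$.

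By Lemma 11 the form is even, and there is $\rho:G\to{\rm SO}(3)$ injective on $N$. If $\rho$ is not injective, choose a minimal normal subgroup $N'\subset\ker\rho$ and a homomorphism $\rho':G\to{\rm SO}(3)$ injective on $N'$. If $\ker\rho\cap\ker\rho'$ contained a third minimal normal subgroup, the product of the three would contain $(\mathbb Z_2)^6$, contrary to Lemma 10 iii). So $(\rho,\rho')$ embeds $G$ in ${\rm SO}(3)\times{\rm SO}(3)$. This completes the proof of Theorem 2. ∎
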